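\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CG}{\widehat{\Gamma}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[The size of bounded subgroups]{The size of bounded subgroups of relatively finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group, not necessarily finitely generated, that has a finite relative presentation with relative Dehn function $\delta$.
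We prove that a subgroup of diameter at most $D$ in the relative Cayley graph is conjugate into a peripheral subgroup or into a ball of radius $O(\max_{n\le 4D}\delta(n)/n)$ with respect to a fixed finite set.
This radius is optimal up to a constant factor.
If $\delta$ is well-defined, we also show that a non-parabolic subgroup with infinitely many elements in some relative ball satisfies no law.
A new refinement of Higman's embedding theorem shows that such a subgroup can nevertheless be locally finite.
\end{abstract}

\maketitle

\section{Introduction}

Relative hyperbolicity originates in the work of Gromov~\cite{Gromov} and was developed by Farb~\cite{Farb}, Bowditch~\cite{Bowditch} and Osin~\cite{Osin06}.
Osin's approach places it in a wider setting.
A \emph{finite relative presentation} of a group $G$ with respect to a collection $H_\Lambda=\{H_\lambda\mid\lambda\in\Lambda\}$ of \emph{peripheral subgroups} describes $G$ as the quotient of
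\[
F=(\ast_{\lambda\in\Lambda}\widetilde H_\lambda)\ast F(X)
\]
by a finite set $\RR$ of relators.
Here $X$ is finite and $\widetilde H_\lambda$ is a copy of $H_\lambda$.
Put $\HH=\bigsqcup_\lambda(\widetilde H_\lambda\setminus\{1\})$.
The \emph{relative Dehn function} $\delta(n)$ counts the relators needed to derive all relations of length at most $n$ over $X\cup\HH$.
It is \emph{well-defined} if its values are finite, and it is bounded by a linear function precisely for relatively hyperbolic groups.

Call a subgroup \emph{parabolic} if it is conjugate into some $H_\lambda$.
Schesler~\cite{Schesler} proved that if $G$ is finitely generated and $\delta$ is well-defined, then every subgroup that is bounded in the relative Cayley graph $\Gamma(G,X\cup\HH)$ is finite or parabolic.
His argument uses a finite generating set of $G$, and it does not estimate the finite groups that occur.

\begin{question}
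How large can a non-parabolic subgroup of given diameter in $\Gamma(G,X\cup\HH)$ be?
\end{question}

Let $M$ be the maximal length of a relator.
Let $Y\subseteq G$ be a finite set such that every letter occurring in a relator represents an element of $Y^{\pm1}$.
Our answer is in terms of the function
\[
\sigma(n)=\max_{1\le m\le n}\frac{\delta(m)}{m}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be any group with a finite relative presentation.
Let $D\ge1$ be an integer with $\delta(4D)<\infty$, and let $K\le G$ have diameter at most $D$ in $\Gamma(G,X\cup\HH)$.
Then at least one of the following holds:
\begin{enumerate}
\item[\rm 1)] $K$ is parabolic.
\item[\rm 2)] There is $g\in G$ with $\abs{g^{-1}kg}_Y\le144M^2\sigma(4D)$ for all $k\in K$. In particular,
\[
\abs K\le(2\abs Y+1)^{144M^2\sigma(4D)}.
\]
\end{enumerate}
\end{theorem}

Thus the theorem of~\cite{Schesler} holds without finite generation and for arbitrary $\Lambda$, and only one value of $\delta$ has to be finite.
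Moreover, the non-parabolic subgroups of diameter at most $D$ form finitely many conjugacy classes.
The dependence on $\sigma$ is optimal.
Example~\ref{ex:sharp} gives presentations with $M=4$, $\abs Y=3$ and arbitrarily large $\sigma(4D)$ that admit non-parabolic subgroups of diameter at most $2$ and order greater than $2^{\sigma(4D)/2}$.

If $\delta$ is linear, then the bound does not depend on $D$.

\begin{corollary}\label{cor:hyp}
Suppose that $\delta(n)\le Cn$ for all $n$.
Then every finite non-parabolic subgroup of $G$ is conjugate into the $Y$-ball of radius $144M^2C$, and has order at most $(2\abs Y+1)^{144M^2C}$.
\end{corollary}

An explicit bound on these orders was obtained by Bogopolski~\cite{Bogopolski}.
It is
\[
\big((2\abs{X\cup\Omega})^{(2MC+1)(4\kappa+2)^2}\big)!\,,
\]
where $\Omega$ is the set of $\HH$-letters of the relators and $\kappa$ is the hyperbolicity constant of $\Gamma(G,X\cup\HH)$.
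His factorial can be omitted when the $H_\lambda$ are torsion-free.
Corollary~\ref{cor:hyp} gives a single exponential in all cases and does not involve $\kappa$.

The qualitative part of Theorem~\ref{thm:main} needs no presentation, and it extends beyond bounded subgroups.
Following Bowditch~\cite{Bowditch}, a graph is \emph{fine} if each edge lies on finitely many circuits of each length.
A well-defined relative Dehn function makes the coned-off Cayley graph fine; see~\cite[Theorem~E]{HMS} and Lemma~\ref{lem:fine}.
Let us call $K\le G$ \emph{improper} if it has infinitely many elements in some ball of $\Gamma(G,X\cup\HH)$.

\begin{theorem}\label{thm:law}
Let $G$ be generated by a set $X$ together with a collection $H_\Lambda$ of subgroups, and suppose that the coned-off Cayley graph is fine.
Then each $K\le G$ is of exactly one of the following types:
\begin{enumerate}
\item[\rm 1)] $K$ meets every ball of $\Gamma(G,X\cup\HH)$ in a finite set.
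\item[\rm 2)] $K$ is infinite and parabolic.
\item[\rm 3)] $K$ is improper and unbounded, and it satisfies no non-trivial law.
\end{enumerate}
\end{theorem}

In a relatively hyperbolic group, an unbounded subgroup contains a \emph{loxodromic} element, that is, one whose powers form a quasi-geodesic in $\Gamma(G,X\cup\HH)$~\cite[Theorem~1.1 and Proposition~5.2]{Osin16}.
One may hope for the same in case 3) whenever $\delta$ is well-defined.
We disprove this with an embedding theorem.
Say that $H$ is \emph{fine in} $K$ if for all $m\ge1$ and $t_1,\dots,t_m\in K\setminus H$ there is a finite set $\Phi\subseteq H$ such that
\begin{equation}\label{eq:fine}
t_1h_1\cdots t_mh_m\ne1\qquad\text{for all }h_1,\dots,h_m\in H\setminus\Phi .
\end{equation}
This is a form of the big powers condition; compare~\cite{KM}.

\begin{theorem}\label{thm:embed}
Let $K$ be a countable recursively presented group and let $H\le K$ be finitely generated.
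Then $K$ embeds in a finitely presented group whose Dehn function relative to $H$ is well-defined if and only if $H$ is fine in $K$.
\end{theorem}

For $H=K$ we obtain in particular an almost malnormal Higman embedding.
A malnormal one, with further properties that we do not recover, was constructed by Wagner~\cite{Wagner} using $S$-machines.
Malnormality alone does not make $\delta$ well-defined, as the stable letter of $BS(1,2)$ shows~\cite{HMS}.
Our proof uses only amalgams and Higman's original theorem~\cite{Higman}.

\begin{corollary}\label{cor:examples}
For each of the following properties there are a finitely presented group $G$ and a finitely generated subgroup $H$, with well-defined relative Dehn function, that have this property.
\begin{enumerate}
\item[\rm 1)] $G$ has a locally finite non-parabolic subgroup $K$ with $K\cap H$ infinite.
\item[\rm 2)] $H\cong\Z$ lies in a free subgroup of rank two without loxodromic elements.
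\item[\rm 3)] For a prescribed computable function $f$ and every $n\ge1$, the group $G$ has a non-parabolic subgroup of diameter at most $2n+2$ and order at least $f(n)$.
\end{enumerate}
\end{corollary}

We leave two questions open.
We do not know whether $G$ itself must contain a loxodromic element when $\delta$ is well-defined and some $H_\lambda\neq G$ is infinite.
We also do not know whether the bound of Theorem~\ref{thm:main} is attained for $D\to\infty$ inside a single group with superquadratic $\delta$.
For quadratic $\delta$ see Remark~\ref{rem:quadratic}.

\section{Preliminaries}

\subsection{Relative Dehn functions}
Words are taken over $X^{\pm1}\cup\HH$, and $\overline w$ is the value of $w$ in $G$.
If $\overline w=1$, let $\vol(w)$ be the least $A$ for which there is an equation
\begin{equation}\label{eq:vol}
w=_F\prod_{i=1}^Af_i^{-1}R_i^{\pm1}f_i,\qquad f_i\in F,\ R_i\in\RR .
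\end{equation}
For real $\ell\ge0$, let $\delta(\ell)$ be the supremum of $\vol(w)$ over such words of length at most $\ell$.
Thus $\delta(\ell)\le\ell\,\sigma(n)$ for $0<\ell\le n$.
Whether $\delta$ is well-defined does not depend on the finite relative presentation~\cite[Theorem~2.34]{Osin06}.

We write $\abs g_Y$ for word length over $Y^{\pm1}$ and put $d_Y(g,h)=\abs{g^{-1}h}_Y$.
These numbers may be infinite, since $Y$ need not generate $G$.

\subsection{The coned-off Cayley graph}
The \emph{coned-off Cayley graph} $\CG$ has vertex set $G\sqcup\bigsqcup_\lambda G/H_\lambda$.
For each $g\in G$ it has an edge of length $1$ from $g$ to $gx$ for every $x\in X$, and an edge of length $1/2$ from $g$ to the \emph{cone vertex} $gH_\lambda$ for every $\lambda$.
We regard $\CG$ as a geodesic metric space with metric $d$.
On $G$ this is the metric of $\Gamma(G,X\cup\HH)$.

The group $G$ acts freely on the oriented edges, so every point stabilizer is trivial or conjugate to some $H_\lambda$.
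For a point $z$ in the interior of an edge, let $\pi(z)\in G$ be the initial vertex of that edge.
The map $\pi$ is equivariant.

A word traces a path in $\CG$ starting at $1$, in which each letter from $\HH$ runs through a cone vertex.
The translates of the closed paths traced by the relators are called \emph{relator loops}.
A relator loop has length at most $M$, and any two elements of $G$ on it have $d_Y$-distance at most $M/2$.

By a \emph{loop} we mean a closed path $q$ made of finitely many geodesic segments.
Its class $[q]\in H_1(\CG;\Z/2)$ is a cellular cycle.
The coefficient of an edge in $[q]$ is the parity of the number of visits of $q$ to any interior point of that edge which is not an endpoint of one of the segments.

\begin{lemma}\label{lem:sum}
If a loop $q$ has length at most $\ell$ and $\delta(\ell)<\infty$, then $[q]=[\rho_1]+\dots+[\rho_A]$ for relator loops $\rho_i$ with $A\le\delta(\ell)$.
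\end{lemma}
\begin{proof}
After tightening and translating $q$, we may assume that it is traced by a word $w$ of length at most $\ell$.
For any word $u$, let $[u]$ be the mod $2$ chain of the path it traces.
Then $[uv]=[u]+\overline u[v]$, and $[u]$ depends only on the value of $u$ in $F$.
Hence~\eqref{eq:vol} gives $[w]=\sum_i\overline f_i^{-1}[R_i]$.
\end{proof}

The next lemma is known in closely related settings~\cite{HMS,MP}.
We include the argument because $G$ need not be finitely generated and $\Lambda$ need not be finite.

\begin{lemma}\label{lem:fine}
If $\delta$ is well-defined, then $\CG$ is fine.
\end{lemma}
\begin{proof}
Let $q$ be a circuit of length at most $n$ through an edge $e$, and write $[q]$ as in Lemma~\ref{lem:sum}.
Keep those $\rho_i$ that can be reached from $e$ by a chain of the $\rho_j$ in which consecutive members share an edge.
Their sum is a cycle that contains $e$ and is supported in $q$, so it equals $[q]$.
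Each edge lies on finitely many relator loops, and the chains have at most $\delta(n)$ members.
This leaves finitely many possibilities for $q$.
\end{proof}

\subsection{Ultrapowers}
Fix a non-principal ultrafilter on $\N$; the words ``almost all'' refer to it.
We write $G^*$ for the ultrapower of a group $G$, identify $G$ with the constant sequences, and do the same for graphs.
A sequence that lies in a fixed finite set for almost all indices represents a constant.

\section{The slicing inequality}

This section provides the two ingredients of Theorem~\ref{thm:main}.

\subsection{Slicing a loop}
The first is a coarea inequality, of the kind that underlies Gromov's theorem on subquadratic isoperimetric functions~\cite{Gromov}.
For small spheres around a cone vertex it is a form of Osin's estimate for isolated components~\cite[Lemma~2.27]{Osin06}.

\begin{lemma}\label{lem:slice}
Let $q$ be a loop of length at most $\ell$, where $\delta(\ell)<\infty$.
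Let $v\in\CG$ and let $I\subseteq(0,\infty)$ be an interval.
Suppose that for each $t\in I$ the loop $q$ visits the sphere $S_t=\{z\mid d(v,z)=t\}$ exactly twice, at $x_t$ and $y_t$.
Then
\[
\int_Id_Y(\pi(x_t),\pi(y_t))\,dt\le\tfrac14M^2\delta(\ell).
\]
\end{lemma}
\begin{proof}
Write $[q]=[\rho_1]+\dots+[\rho_A]$ as in Lemma~\ref{lem:sum}.
On each edge, $f=d(v,\cdot)$ is piecewise linear with slopes $\pm1$.
Discard the finitely many values that $f$ takes at vertices, break points and segment endpoints on $q$ and the $\rho_i$.
On the remaining part of $I$ the integrand is a step function.

For a remaining $t$, let $P_i$ be the set of points of $S_t$ that $\rho_i$ visits an odd number of times.
The closed path $\rho_i$ crosses the level $t$ at each visit, so $\abs{P_i}$ is even.
Suppose that $x_t\ne y_t$.
Then the mod $2$ sum of the sets $P_i$ is $\{x_t,y_t\}$.

Consider the $P_i$ that can be reached from $x_t$ by a chain of successively intersecting sets $P_j$.
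Their mod $2$ sum contains $x_t$, is contained in $\{x_t,y_t\}$ and has even cardinality.
So it contains $y_t$, and some chain without repetitions leads from $x_t$ to $y_t$.
Since each $\pi(P_i)$ has $d_Y$-diameter at most $M/2$, we obtain
\[
d_Y(\pi(x_t),\pi(y_t))\le\tfrac M2\,\abs{\{i\mid t\in f(\rho_i)\}}.
\]
This also holds if $x_t=y_t$.
Each $f(\rho_i)$ is an interval of length at most $M/2$, so integration proves the lemma.
\end{proof}

\subsection{Centres}
Centres of orbits are the classical tool for finite subgroups of hyperbolic groups~\cite{BG}.
We use a pair of orbits, each of which consists of centres of the other.

\begin{lemma}\label{lem:centre}
Let $K\le G$ be non-trivial and of diameter at most $D$.
Then there are points $c,o\in\CG$ and a number $0\le r\le D$ with the following properties:
\begin{enumerate}
\item[\rm 1)] $d(c,o)=r$, and $d(c',o')\le r$ for all $c'\in Kc$ and $o'\in Ko$.
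\item[\rm 2)] For each $v\in\CG$ there is $o'\in Ko$ with $d(v,o')\ge r$.
\item[\rm 3)] The maximum $\Delta=\max_{k\in K}d(c,kc)$ exists, and $r\le\Delta\le2r$.
\item[\rm 4)] If $c'\in Kc$, $o'\in Ko$ and $d(v,o')\ge r$, then every geodesic from $c'$ to $o'$ has distance at least $d(v,c')/2$ from $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\phi(z,z')=\sup_{k\in K}d(z,kz')$.
For fixed $z,z'$ the numbers $d(z,kz')$ are bounded and lie in finitely many cosets of $\frac12\Z$, so the supremum is a maximum.
Let $r=\inf\phi$, so that $r\le\phi(1,1)\le D$.

We claim that the infimum is attained.
Parametrize each closed edge linearly by $[0,1]$.
The distance function on a product of two edges is determined by their lengths, the distances between their endpoints, and whether they coincide.
For pairs of edges at distance at most $D$, this gives a finite family of continuous functions on $[0,1]^2$.
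On a product of two edges where $\phi$ takes a value at most $D$, the function $\phi$ is the maximum of a subfamily.
There are finitely many subfamilies, which proves the claim.

Choose $c,o$ with $\phi(c,o)=r$, and translate $o$ by an element of $K$ so that $d(c,o)=r$.
This gives 1).
The inequalities $\phi(v,o)\ge r$ and $\phi(c,c)\ge r$ give 2) and the lower bound in 3).
The upper bound follows from 1).
Finally, a point $y$ on a geodesic from $c'$ to $o'$ satisfies
\[
r\le d(v,o')\le d(v,y)+d(c',o')-d(c',y)\le2d(v,y)+r-d(v,c'),
\]
which is 4).
\end{proof}

\section{Dichotomy of bounded subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K$ is non-trivial and not parabolic, so that it fixes no point of $\CG$.
Let $c,o,r,\Delta$ be as in Lemma~\ref{lem:centre}.
Then $r>0$.

Every triangle below has two corners in $Kc$ and one in $Ko$.
Its perimeter is thus at most $\Delta+2r\le\min\{3\Delta,4D\}$, and Lemma~\ref{lem:slice} bounds each of its slicing integrals by
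\[
N=\tfrac34M^2\Delta\,\sigma(4D).
\]
Fix a unit speed geodesic $\alpha$ from $c$ to $o$.
Apart from finitely many $t\in(0,r)$, we can define
\[
p_t=\pi(\alpha(t))\in G,\qquad\abs k_t=d_Y(p_t,kp_t)=\abs{p_t^{-1}kp_t}_Y .
\]
Note that $\abs{\cdot}_t$ is subadditive.

Let $k\in K$ be such that $L=d(c,kc)\ge\Delta/2$.
Choose a unit speed geodesic $\gamma$ from $c$ to $kc$, and put $g_t=\pi(\gamma(t))$.

\emph{Step 1: The ends of $\gamma$.}
Form a triangle from $\gamma$, $\alpha$ and a geodesic from $kc$ to $o$.
By Lemma~\ref{lem:centre}.4) with $v=c$, the last side has distance at least $L/2$ from $c$.
For $0<t<L/2\le r$, the triangle therefore visits the sphere of radius $t$ around $c$ exactly at $\alpha(t)$ and $\gamma(t)$.
The same applies to $k^{-1}$ and the geodesic $t\mapsto k^{-1}\gamma(L-t)$.
Hence
\begin{equation}\label{eq:ends}
\int_0^{L/2}d_Y(p_t,g_t)\,dt\le N,\qquad\int_0^{L/2}d_Y(kp_t,g_{L-t})\,dt\le N .
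\end{equation}

\emph{Step 2: The middle of $\gamma$.}
Let $0<s<L$ and $v=\gamma(s)$.
Choose $o'\in Ko$ with $d(v,o')\ge r$, and form a triangle with side $\gamma$ and third corner $o'$.
By Lemma~\ref{lem:centre}.4), its other two sides have distance at least $m_s=\frac12\min\{s,L-s\}$ from $v$.
Slicing around $v$ yields
\[
\int_0^{m_s}d_Y(g_{s-u},g_{s+u})\,du\le N .
\]
Taking $s=L/2$, $s=L/4$ and $s=3L/4$, we see that each of the integrals
\[
\int_{L/4}^{L/2}d_Y(g_t,g_{L-t})\,dt,\quad
\int_{L/8}^{L/4}d_Y(g_t,g_{L/2-t})\,dt,\quad
\int_{L/8}^{L/4}d_Y(g_{L/2+t},g_{L-t})\,dt
\]
is at most $N$.
For $L/8<t<L/4$ we pass from $g_t$ to $g_{L-t}$ through $g_{L/2-t}$ and $g_{L/2+t}$.
The middle step is controlled by the first integral, since $L/4<L/2-t<L/2$.
Altogether,
\[
\int_{L/8}^{L/2}d_Y(g_t,g_{L-t})\,dt\le N+3N .
\]
The interval $I=(\Delta/8,\Delta/4)$ is contained in $(L/8,L/2)$.
Together with~\eqref{eq:ends}, this gives $\int_I\abs k_t\,dt\le6N$.

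\emph{Step 3: Averaging.}
Choose $k_0\in K$ with $d(c,k_0c)=\Delta$.
If $d(c,kc)<\Delta/2$, then $d(c,k_0^{-1}kc)>\Delta/2$, so the previous estimate applies to both factors of $k=k_0\cdot k_0^{-1}k$.
Since $I$ has length $\Delta/8$, it follows that
\begin{equation}\label{eq:mean}
\frac1{\abs I}\int_I\abs k_t\,dt\le\frac{96N}\Delta\qquad\text{for every }k\in K .
\end{equation}
The element $p_t$ takes finitely many values, and $Y$-balls are finite.
By~\eqref{eq:mean}, $K$ is covered by finitely many conjugates of one such ball, so $K$ is finite.

Averaging~\eqref{eq:mean} over $K$, we find $t\in I$ with $\frac1{\abs K}\sum_{h\in K}\abs h_t\le96N/\Delta$.
For any $k\in K$, we now average the inequality $\abs k_t\le\abs h_t+\abs{h^{-1}k}_t$ over $h$ and obtain
\[
\abs{p_t^{-1}kp_t}_Y\le\frac{192N}\Delta=144M^2\sigma(4D).\qedhere
\]
\end{proof}

Corollary~\ref{cor:hyp} follows, because finite subgroups are bounded and $\sigma\le C$.
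Let us turn to optimality.

\begin{example}\label{ex:sharp}
For $m\ge2$ let $W=(\Z/2)\wr(\Z/m)$, with standard generators $a,b$.
Then $\abs W=m2^m$, and every element of $W$ has length at most $3m$.
Put $H=W\times\Z$ and
\[
G=H\ast_W(W\times\langle s\mid s^2\rangle).
\]
Relative to $H$, this group is presented by $X=\{s\}$ and $\RR=\{s^2,[s,a],[s,b]\}$.
So $M=4$, and we can take $Y=\{s,a,b\}$.

By the normal form theorem, a relation that involves $s$ contains a subword $s^{\pm1}us^{\pm1}$, where $u$ is a word over $\HH$ with $\overline u\in W$.
These two letters $s^{\pm1}$ can be removed using at most $3m+1$ relators.
Hence $\delta(n)\le2mn$ for all $n$.

The subgroup $K=W\times\langle s\rangle$ has diameter at most $2$.
It is not parabolic, since it survives in the quotient $G\to\Z/2$ that kills $H$.
For every $D\ge2$ we have $\abs K>2^m\ge2^{\sigma(4D)/2}$.
In particular, a $Y$-ball that contains a conjugate of $K$ has radius at least $\sigma(4D)/6$.
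By Theorem~\ref{thm:main}, $\sigma(4D)\to\infty$ as $m\to\infty$.
\end{example}

\begin{remark}\label{rem:quadratic}
By Cornulier and Tessera~\cite{CT}, $(\Z/2)\wr\Z$ embeds in a finitely presented group with quadratic Dehn function.
Relative to the trivial subgroup, this group has $\sigma(n)=O(n)$, and it contains subgroups of order $2^n$ and diameter $O(n)$.
Here the bound on $\log\abs K$ is attained at all scales, up to a constant factor.
\end{remark}

\section{Improper subgroups}

The argument of this section is in the spirit of the theorem of Dru\c{t}u and Sapir~\cite{DS} on laws and cut points of asymptotic cones.
Two edges of a connected graph lie in the same \emph{block} if they are equal or lie on a common circuit.
The incidence graph of vertices and blocks is a tree, the \emph{block tree}.

We use two standard facts about a group acting on a tree without inversions.
If its orbits are bounded, then it fixes a vertex.
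If it has no non-abelian free subgroup, then it preserves a vertex, an end or a pair of ends~\cite{PV}.

\begin{theorem}\label{thm:graph}
Let $K$ act on a connected fine graph $\Gamma$ with finite edge stabilizers and without a fixed vertex.
Suppose that, for some edge $e$, some bounded set contains $ke$ for infinitely many $k\in K$.
Then $K$ has unbounded orbits and satisfies no non-trivial law.
\end{theorem}
\begin{proof}
Let $\Gamma'$ be the component of $\Gamma^*$ that contains $\Gamma$, and let $K'$ be its stabilizer in $K^*$.
The assumption on $e$ gives $K'\ne K$.

A circuit of $\Gamma'$ through an edge of $\Gamma$ is represented by a sequence of circuits of fixed length through that edge.
By fineness it lies in $\Gamma$.
So every block of $\Gamma$ is a block of $\Gamma'$.
Consequently, the block tree $T$ of $\Gamma$ is a subtree of the block tree $T'$ of $\Gamma'$, and every edge of $T'$ that leaves $T$ starts at a vertex of $\Gamma$.
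We make two observations.
\begin{enumerate}
\item[i)] If $g\in K'$ maps a block of $\Gamma$ to a block of $\Gamma$, then $g\in K$.
Indeed, $g$ maps an edge of $\Gamma$ to an edge of $\Gamma$, and only finitely many elements of $K$ do the same to this edge.
\item[ii)] $K$ has no finite orbit of vertices in $\Gamma$.
Such an orbit would have at least two points and would be $K'$-invariant.
Its convex hull in $T'$ would lie in $T$ and contain a block, so that $K'=K$ by i).
\end{enumerate}

Suppose that $K$ has bounded orbits or satisfies a non-trivial law.
Then the same is true of $K'$.
Hence $K'$ preserves a set $\Sigma$ consisting of a vertex, an end or two ends of $T'$.

If $\Sigma\not\subseteq T\cup\partial T$, project the points of $\Sigma\setminus(T\cup\partial T)$ to $T$.
This gives a non-empty finite $K$-invariant set of vertices of $\Gamma$, contrary to ii).
Otherwise $\Sigma$ is a block of $\Gamma$ or consists of ends of $T$, since $K$ fixes no vertex of $\Gamma$.
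In both cases every element of $K'$ maps some block of $\Gamma$ to a block of $\Gamma$.
By i) we get $K'=K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The three types exclude each other, since parabolic subgroups are bounded.
Let $K$ be improper, and hence infinite.
If $K$ fixes a vertex of $\CG$, then it is parabolic.
Otherwise Theorem~\ref{thm:graph} applies, with $e$ any edge at the vertex $1$.
\end{proof}

\section{Fine embeddings}

\subsection{Fine and transverse subgroups}
For $H\le G$, let $G_H$ be the subgroup of $G^*$ generated by $G$ and $H^*$.

Condition~\eqref{eq:fine} says that there is no relation $t_1h_1\cdots t_mh_m=1$ in $G^*$ with $t_i\in G\setminus H$ and $h_i\in H^*\setminus H$.
Indeed, the coordinates of such $h_i$ avoid any finite set for almost all indices.
Conversely, if~\eqref{eq:fine} fails for every $\Phi$, then we can choose a sequence of solutions, each avoiding the entries of the earlier ones.
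By the normal form theorem, $H$ is therefore fine in $G$ if and only if the natural map
\[
G\ast_HH^*\longrightarrow G_H
\]
is an isomorphism.

For one peripheral subgroup, the next lemma is an algebraic criterion of the kind asked for in~\cite[Question~3.8]{HMSsurvey}.

\begin{lemma}\label{lem:criterion}
Let $G$ be finitely generated, and finitely presented relative to $H$.
Then $\delta$ is well-defined if and only if $H$ is fine in $G$.
\end{lemma}
\begin{proof}
We may assume that $X$ generates $G$.
Suppose that $H$ is fine and that $(w_j)$ is a sequence of relations of bounded length with $\vol(w_j)\to\infty$.
This sequence defines an element $w\in H^*\ast F(X)$ that is trivial in $G_H=G\ast_HH^*$.
The latter group is the quotient of $H^*\ast F(X)$ by the normal closure of $\RR$.
So $w$ is a product of some number $A$ of conjugates of relators and their inverses.
Then $\vol(w_j)\le A$ for almost all $j$, a contradiction.

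Conversely, suppose that $\delta$ is well-defined and that $G\ast_HH^*\to G_H$ has non-trivial kernel.
Choose a non-trivial element of the kernel with the fewest syllables from $H^*\setminus H$.
Up to conjugation it is $t_1h_1\cdots t_mh_m$ with $t_i\in G\setminus H$ and $h_i\in H^*\setminus H$.
For $2\le i\le m$, the value of $t_2h_2\cdots t_i$ in $G^*$ is not in $H^*$.
Otherwise, multiplying by the inverse of this value would give a non-trivial element of the kernel with fewer such syllables.

Write $h_i=(h_{i,j})_j$ and spell the $t_i$ over $X$.
For almost all $j$ we obtain a closed path of bounded length in $\CG$ that visits the cone vertex $t_1H$ exactly once, between $t_1$ and $t_1h_{1,j}$.
The two edges used at this visit lie on a common circuit of bounded length.
By Lemma~\ref{lem:fine}, $h_{1,j}$ lies in a fixed finite set for almost all $j$.
This contradicts $h_1\notin H$.
\end{proof}

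\begin{definition}
A subgroup $C\le G$ is \emph{transverse} to $H$ if $G_H\cap C^*=C$.
\end{definition}

Finite subgroups are transverse, and so are subgroups of transverse subgroups.
Moreover, $C$ is transverse to $H$ if some homomorphism defined on $G$ kills $H$ and is injective on $C$, because it sends $G_H$ to constant sequences.

\begin{lemma}\label{lem:permanence}
\leavevmode
\begin{enumerate}
\item[\rm 1)] If $H$ is fine in $K$ and $K$ is fine in $G$, then $H$ is fine in $G$.
\item[\rm 2)] Let $G=A\ast_CB$, where $H$ is fine in $A$ and $C$ is transverse to $H$ in $A$.
Then $H$ is fine in $G$, and subgroups of $A$ that are transverse to $H$ remain so in $G$.
In particular, a free factor is fine.
\item[\rm 3)] If $Z$ is fine in $K$ and $Z\le H$, then $H$ is fine in $K\ast_ZH$.
\item[\rm 4)] If $C_1,C_2,\ldots\le K$ are transverse to $H\le K$, then $C=\langle t^nC_nt^{-n}\mid n\ge1\rangle$ is transverse to $H$ in $K\ast\langle t\rangle$.
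\end{enumerate}
\end{lemma}
\begin{proof}
For 1), note that $G\ast_HH^*=G\ast_KK_H$ embeds in $G\ast_KK^*$, which embeds in $G^*$.

For 2), consider an alternating product of elements of $A_H\setminus C$ and $B\setminus C$ with at least one factor of the second kind.
By transversality, no factor lies in $C^*$.
So almost all coordinates of the product are reduced words in $G$ and lie outside $A$.
It follows that $G_H=A_H\ast_CB$ and $G_H\cap A^*=A_H$.
The first equation gives $G_H=H^*\ast_HG$, and the second preserves transversality.

For 3), put $G=K\ast_ZH$.
Then $G\ast_HH^*=K\ast_ZH^*=K_Z\ast_{Z^*}H^*$.
Almost all coordinates of a reduced word in the last amalgam are reduced in $G$, so this amalgam embeds in $G^*$.

For 4), put $C_n=1$ for $n\le0$.
A normal form $k_0t^{e_1}k_1\cdots t^{e_m}k_m$ represents an element of $C$ if and only if $\sum e_i=0$ and $k_i\in C_{n_i}$ for all $i$, where $n_i=e_1+\dots+e_i$.
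Every element of $(K\ast\langle t\rangle)_H$ has such a normal form with $k_i\in K_H$.
If it lies in $C^*$, then $k_i\in K_H\cap C_{n_i}^*=C_{n_i}$, so it lies in $C$.
\end{proof}

\subsection{The embedding}
Higman's theorem~\cite{Higman} states that every finitely generated recursively presented group embeds in a finitely presented group.
The last step below is modelled on his rope trick~\cite[Lemma~IV.7.6]{LS}.
The direct product in that trick would destroy fineness.
Instead, we transport each relation from a second copy of $K$ along a conjugating element that depends on its length.

\begin{theorem}\label{thm:higman}
Every countable recursively presented group $K$ is a fine subgroup of a finitely presented group.
\end{theorem}
\begin{proof}
\emph{Step 1: Finite generation.}
We follow the idea of Higman, Neumann and Neumann~\cite{HNN}.
Let $g_1,g_2,\ldots$ be the generators of $K$.
In $K\ast F(a,t)$, put $c_n=t^nat^{-n}g_n$.
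The retraction onto $F(a,t)$ shows that the $c_n$ freely generate a subgroup transverse to $K$.
Amalgamate with a free group $F(a',t')$ by identifying $c_n$ with $t'^na't'^{-n}$.
The result is recursively presented and generated by $a,t,a',t'$, and $K$ is fine in it.
By Lemma~\ref{lem:permanence}.1), we may thus assume that $K\ne1$ has a finite symmetric generating set $S$ with $1\notin S$.

\emph{Step 2: The conjugating elements.}
Let $k\mapsto k'$ be an isomorphism onto a copy $K'$ of $K$.
Put
\[
L=K\ast K'\ast F(b_1,b_2,\ldots),\qquad b_{k,n}=kb_nk'^{-1}\quad(n\ge1,\ \abs k_S\le n).
\]
Let $E$ be generated by the $b_{k,n}$.
If we expand a reduced word in the $b_{k,n}$, then no letter $b_n^{\pm1}$ cancels.
Hence $E\cap K=1$.

The group $E$ is transverse to $K$.
Indeed, an element of $L_K$ is represented by a sequence of words with boundedly many letters $b_n^{\pm1}$ and bounded indices $n$.
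Only finitely many elements of $E$ can be written in this way, since each $n$ admits finitely many $k$.
The retraction onto $K'$ shows that $K'$ is transverse to $K$ as well.

For $x\in S$, let $J_x$ be the set of pairs $(k,n)$ with $n\geq1$ and $\abs k_S,\abs{xk}_S\le n$.
Put $E_x=\langle b_{k,n}b_1^{-1}\mid(k,n)\in J_x\rangle\le E$.
For $(k,n)\in J_x$ we have
\begin{equation}\label{eq:transport}
x\,b_{k,n}\,x'^{-1}=b_{xk,n},\qquad x\,(b_{k,n}b_1^{-1})\,x^{-1}=b_{xk,n}b_{x,1}^{-1}.
\end{equation}
Thus $xE_xx^{-1}\le E$.
Every admissible pair $(k,n)$ lies in some $J_x$, so $E$ is generated by $b_1$ and the groups $E_x$.

The generators of $E_x$ are given by a recursively enumerable set of words, so $E_x$ is recursively presented.
The construction of Step 1 embeds it effectively in a finitely generated recursively presented group $B_x$.
Let $Q$ be obtained from $L$ by amalgamating $B_x$ along $E_x$ for each $x\in S$.
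Then $Q$ is recursively presented.
By Lemma~\ref{lem:permanence}.2), $K$ is fine in $Q$ and $K'$ is transverse to it.
The subgroup
\[
B=\langle\, E,\ B_x,\ xB_xx^{-1}\mid x\in S\,\rangle\le Q
\]
is finitely generated, and therefore recursively presented.

\emph{Step 3: $B$ is transverse to $K$.}
Call an expression
\begin{equation}\label{eq:reduced}
g=l_0\beta_1l_1\cdots\beta_ml_m,\qquad l_i\in L,\quad\beta_i\in B_{x_i},
\end{equation}
\emph{reduced} if $\beta_i\notin E_{x_i}$ for all $i$, and $l_i\notin E_{x_i}$ whenever $x_i=x_{i+1}$.
A reduced expression describes a geodesic in the Bass--Serre tree of $Q$.
So $g$ determines $m$ and, if $m\ge1$, also $x_1$ and the coset $l_0E_{x_1}$.

Write $g\in B$ as $e_0u_1e_1\cdots u_me_m$ with $m$ minimal, where $e_i\in E$ and $u_i=x_i^{\epsilon_i}\beta_ix_i^{-\epsilon_i}$ with $\beta_i\in B_{x_i}$ and $\epsilon_i\in\{0,1\}$.
We claim that the resulting expression~\eqref{eq:reduced} is reduced.
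By minimality, $\beta_i\notin E_{x_i}$.
Suppose that $x_i=x_{i+1}=x$ and $x^{-\epsilon_i}e_ix^{\epsilon_{i+1}}\in E_x$.
If $\epsilon_i=\epsilon_{i+1}$, then $u_ie_iu_{i+1}$ merges into one factor, contrary to minimality.
If $\epsilon_i\ne\epsilon_{i+1}$, then $x\in E$, contrary to $E\cap K=1$.
This proves the claim.
Since $xE_x\subseteq Ex$, we conclude:
\begin{enumerate}
\item[$(\ast)$] $B\cap L=E$, and every reduced expression with $m\ge1$ for an element of $B$ has $l_0\in E\cup Ex_1$.
\end{enumerate}

Now let $g\in Q_K\cap B^*$.
Write $g$ as in~\eqref{eq:reduced}, but with $l_i\in L_K$, and with $m$ minimal.
Since $L_K\cap E_x^*=E_x$, almost all coordinates of this expression are reduced.
We show that $g\in B$ by induction on $m$.
If $m=0$, then $g\in L_K\cap E^*=E$ by $(\ast)$.
If $m\ge1$, then $(\ast)$ provides $\epsilon\in\{0,1\}$ with $l_0x_1^{-\epsilon}\in L_K\cap E^*=E$.
Hence $u=l_0\beta_1x_1^{-\epsilon}$ lies in $B$, and the induction hypothesis applies to $u^{-1}g=(x_1^\epsilon l_1)\beta_2\cdots\beta_ml_m$.

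\emph{Step 4: Finite presentability.}
By Higman's theorem there are finitely presented groups $P\ge B$ and $P'\ge K'$.
Put
\[
G=(Q\ast_BP)\ast_{K'}P'.
\]
Two applications of Lemma~\ref{lem:permanence}.2) show that $K$ is fine in $G$.

Let $G_0$ be obtained from $P\ast P'$ by adding generators $\widetilde x$ for $x\in S$ and the relations
\[
\widetilde x\,\beta\,\widetilde x^{-1}=(x\beta x^{-1}),\qquad\widetilde x\,b_1\,x'^{-1}=b_{x,1}.
\]
Here $\beta$ runs through a finite generating set of $B_x$, and the right-hand sides are read as elements of $B\le P$.
The group $G_0$ is finitely presented, and $\widetilde x\mapsto x$ defines a homomorphism $G_0\to G$.
We construct its inverse.

The first relation holds for all $\beta\in B_x$, in particular for $b_{k,n}b_1^{-1}$ with $(k,n)\in J_x$.
Combining it with the second relation and~\eqref{eq:transport}, we get $\widetilde x\,b_{k,n}\,x'^{-1}=b_{xk,n}$ in $G_0$.
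If $k=x_1\cdots x_m$ with $x_i\in S$ and $m\le n$, then induction gives
\begin{equation}\label{eq:rope}
\widetilde x_1\cdots\widetilde x_m\,b_n\,k'^{-1}=b_{k,n}\qquad\text{in }G_0 .
\end{equation}
For $k=1$ this says that $\widetilde x_1\cdots\widetilde x_m=1$.
As $S$ is symmetric, $x\mapsto\widetilde x$ therefore defines a homomorphism $K\to G_0$.

Extend it to $L$ using $K'\le P'$ and $b_n\in P$.
By~\eqref{eq:rope}, the extension agrees on $E$ with the map from $P$.
So it extends to $Q$ using $B_x\le P$.
By the first relation, it then agrees with the map from $P$ on all of $B$, and hence extends to $G$.
The two homomorphisms are mutually inverse on $P$, $P'$ and the generators indexed by $S$.
These generate both groups, so $G\cong G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
A finitely presented group is finitely presented relative to each finitely generated subgroup.
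If $H$ is fine in $K$, then it is fine in the group $G$ of Theorem~\ref{thm:higman} by Lemma~\ref{lem:permanence}.1), and Lemma~\ref{lem:criterion} applies.
The converse follows from Lemma~\ref{lem:criterion}, since~\eqref{eq:fine} passes to subgroups containing $H$.
\end{proof}

\section{Applications}

By Theorem~\ref{thm:embed}, examples can be built inside any recursively presented group in which $H$ is fine.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For 1) and 3), let $H=(\Z/2)\wr\Z$.
Let $Z_n\le H$ be generated by the lamps at $1,\dots,n$, and put $Z=\bigcup_nZ_n$.
A subgroup with an element of order $3$ is not parabolic, since $H$ has no such element.

1) Start with $K_0=\Z/3$ and $Z_0=1$.
Given a finite group $K_n\ge Z_n$, the amalgam $V_n=K_n\ast_{Z_n}Z_{n+1}$ is virtually free and hence residually finite.
Let $K_{n+1}$ be a finite quotient of $V_n$ that is injective on the set of products of at most $n+1$ elements of $K_n\cup Z_{n+1}$.
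Such a quotient can be found by exhaustive search, using normal forms in $V_n$.
Thus $K=\bigcup_nK_n$ is recursively presented and locally finite.
It contains $Z$, and $K_n\cap Z=Z_n$ for all $n$.

Let $N\ge2m$, let $t_0,\dots,t_m\in K_N\setminus Z$ and let $h_1,\dots,h_m\in Z\setminus Z_N$.
We show by induction on $m$ that
\[
g=t_0h_1t_1\cdots h_mt_m\notin Z .
\]
This is clear for $m=0$.
For $m\ge1$, let $n\ge N$ be minimal such that all $h_i$ lie in $Z_{n+1}$.
Cut the word at those $h_i$ that are not in $Z_n$.
By induction, the remaining pieces lie in $K_n\setminus Z_n$.
We obtain a reduced word in $V_n$ with at least $3$ and at most $n+1$ syllables.
By the choice of $K_{n+1}$, its image $g$ is not in $Z_{n+1}=K_{n+1}\cap Z$.

It follows that $Z$ is fine in $K$.
By Lemma~\ref{lem:permanence}.3), $H$ is fine in $K\ast_ZH$, and we apply Theorem~\ref{thm:embed} to this group.
The subgroup $K$ contains $Z$ and an element of order $3$, as required.

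2) Let $K=F(u,y)$ and $H=\langle u\rangle$.
Enumerate the elements $k_1,k_2,\ldots$ of $K$ that are not conjugate into $H$.
The reduced word for $k_n^e$ has at least $\abs e$ letters $y^{\pm1}$, while the coordinates of an element of $K_H$ have boundedly many.
So $\langle k_n\rangle$ is transverse to $H$.

By Lemma~\ref{lem:permanence}.4), the elements $c_n=t^nk_nt^{-n}$ generate a transverse subgroup $C$ of $K\ast\langle t\rangle$, and they form a free basis of $C$.
Amalgamate along $C$ with the free product of the groups $\langle c_n,s_n\mid s_nc_ns_n^{-1}=c_n^2\rangle$.
The result is recursively presented and $H$ is fine in it, so Theorem~\ref{thm:embed} applies.
In $G$, every element of $K$ is conjugate into $H$ or conjugate to its own square.
In either case its stable translation length is zero, so it is not loxodromic.

3) By Lemma~\ref{lem:permanence}.4), the subgroup $C=\langle t^nZ_{f(n)}t^{-n}\mid n\ge1\rangle$ is transverse to $H$ in $H\ast\langle t\rangle$.
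So $H$ is fine in the recursively presented group
\[
(H\ast\langle t\rangle)\ast_C(C\times\langle s\mid s^3\rangle).
\]
Apply Theorem~\ref{thm:embed} and include $s$ and $t$ in $X$.
The subgroup $t^nZ_{f(n)}t^{-n}\times\langle s\rangle$ is not parabolic, has diameter at most $2n+2$, and has order $3\cdot2^{f(n)}$.
\end{proof}

\end{document}
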